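\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0mm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\would}{\mathbin{>}}
\newcommand{\nec}{\mathop{\Box}}
\newcommand{\pos}{\mathop{\Diamond}}
\newcommand{\then}{\mathbin{\supset}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\Bd}{\mathsf{Bd}}
\newcommand{\Log}{\mathsf{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}

\title{The Extent of Incompleteness\\ in Quantified Conditional Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

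\begin{document}
\maketitle

\begin{abstract}
Kocurek, Walsh, and Weiss showed that Stalnaker's conditional logic \textsf{C2} becomes frame incomplete when quantifiers are added, and later that the logic of its frames is not recursively axiomatizable. Can completeness be recovered by changing the conditional logic? We prove that the quantified version of an arbitrary propositional extension of \textsf{C2}, recursively axiomatizable or not, is frame complete if and only if the extension puts a finite bound on the number of accessible worlds. A single sentence witnesses every case of incompleteness. With constant domains, it does so even if the conditional may be any operation on a complete Boolean algebra. We also classify the weaker logics given by the standard axioms. In particular, a subset of Stalnaker's five constraints has an axiomatizable logic exactly when it omits Success, Uniformity, or Uniqueness. Finally, we characterize the classes of constant domain Stalnakerian frames whose logic is recursively axiomatizable.

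\bigskip\noindent\textbf{Keywords.} Axiomatizability; Conditionals; Frame completeness; Quantifiers; Selection functions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\citet[p.~98]{S68} asks for the formal properties of the conditional, regarded as a function ``taking ordered pairs of propositions into propositions''. He analyzes this function by means of a selection function, which picks the nearest world at which a given proposition holds. The resulting propositional logic is \textsf{C2}. \citet{ST70} added quantifiers and proved a completeness theorem, but their selection functions act on formulas.

\citet{KWWa} discovered that this matters. Once selection functions are defined on all sets of worlds, no class of frames has the Stalnaker--Thomason system \textsf{QST} as its logic. The same is true of its constant domain counterpart \textsf{QC2}.\footnote{The argument for \textsf{QC2} in the February 2026 version of their paper needs repair; see Remark~\ref{rem:DS}. The statement itself follows from their second paper.} In a sequel, \citet{KWWb} showed that the logic of all Stalnakerian frames is not recursively axiomatizable, by interpreting arithmetic along an infinite sequence of accessible worlds.

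One might respond by strengthening the logic of the conditional. The interpretation of arithmetic does not by itself settle how far this can succeed. It needs a frame with infinitely many accessible worlds, and it yields incompleteness only for logics of lower complexity than true arithmetic. One might instead weaken the logic. This is the direction that \citet[\S4]{KWWb} propose for further study, asking whether dropping constraints on selection functions gives axiomatizable logics. We determine when each response succeeds.

Our main theorem concerns strengthenings. Let $\Lambda$ be \emph{any} propositional extension of \textsf{C2}, and let $\Q\Lambda$ be its quantified version. We prove (Theorem~\ref{thm:main}):
\begin{quote}
$\Q\Lambda$ is frame complete if and only if, for some $n$, $\Lambda$ contains the axiom saying that at most $n$ worlds are accessible from any world.
\end{quote}
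This holds with constant or variable domains, and with or without identity. There is, moreover, a single sentence $\theta$, valid on all Stalnakerian frames, such that $\Q\Lambda$ is frame complete exactly when it proves $\theta$. With constant domains, the incompleteness does not depend on worlds or selection functions at all. It persists when propositions form an arbitrary complete Boolean algebra and the conditional is an arbitrary binary operation on it.

Two further results complete the picture. Theorem~\ref{thm:below} classifies the systems built from the standard axioms of conditional logic, and so answers the question about dropping constraints. Among Stalnaker's constraints, nonaxiomatizability is due precisely to the combination of Success, Uniformity, and Uniqueness. Theorem~\ref{thm:fo} allows arbitrary first-order axioms. It characterizes the classes of constant domain Stalnakerian frames with a recursively axiomatizable logic, and shows that each such logic is axiomatized by propositional schemata conditional on the size of the domain.

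Several ingredients are borrowed. Full selection functions exclude infinite sequences of ever closer propositions, as was observed by \citet[pp.~104--105]{V85} among others. The use of quantifiers to describe such a sequence comes from \citet{M84} and \citet{KWWa}, and the use of arithmetic from \citet{Cr97} and \citet{KWWb}. The completeness half of Theorem~\ref{thm:main} adapts the argument for modal logics of bounded alternativity \citep{B88}. For the incompleteness half, we attach only a \emph{finite} initial segment of the numbers to propositions. This allows us to build countermodels over any propositional model with a long enough finite chain, and then to diagonalize against all the logics at once.

Section~\ref{sec:sem} presents the semantics, and Section~\ref{sec:logics} the logics and their canonical models. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:ref} treats weaker logics and first-order axioms, and Section~\ref{sec:conc} concludes.

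\section{Semantics}
\label{sec:sem}

\begin{definition}
The language $\mathcal{L}$ has countably many variables, countably many predicates of each arity, and the operators $\bot$, $\neg$, $\then$, $\would$, and $\forall$. The languages $\mathcal{L}_E$ and $\mathcal{L}_=$ add an existence predicate and identity, respectively. We write $\nec\phi$ for $\neg\phi\would\bot$ and $\pos\phi$ for $\neg(\phi\would\bot)$. \emph{Propositional formulas} are built from letters $p_0,p_1,\dots$ without quantifiers. An \emph{instance} of one is the result of substituting first-order formulas for its letters.
\end{definition}

\subsection{Selection Function Semantics}

\begin{definition}
A \emph{frame} is a tuple $\tup{W,f,D,d}$, where $W$ and $D$ are nonempty, $f\colon\mathcal{P}(W)\times W\to\mathcal{P}(W)$, and $d\colon W\to\mathcal{P}(D)$. It has \emph{constant domain} if $d(w)=D$ for all $w$. A \emph{model} adds an extension $I(P,w)\subseteq D^n$ for each $n$-place predicate $P$ and world $w$. We write $[\phi]^g$ for the set of worlds at which $\phi$ is true under the assignment $g$. At $w$, the quantifier ranges over $d(w)$, the predicate $E$ has extension $d(w)$, identity and the Boolean connectives are classical, and
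\[
w\in[\phi\would\psi]^g \quad\text{iff}\quad f([\phi]^g,w)\subseteq[\psi]^g.
\]
The sets $[\phi]^g$ are called \emph{definable}. A \emph{propositional model} $\tup{W,f,V}$ assigns sets of worlds to the letters and uses the same clauses.
\end{definition}

Changing $f$ at undefinable sets changes no truth values. We work in four \emph{settings}: constant domains with $\mathcal{L}$ or $\mathcal{L}_=$, and variable domains with $\mathcal{L}_E$ or $\mathcal{L}_=$. In the first two, $E(x)$ abbreviates $\top$. In the last, it abbreviates $\exists y\,(x=y)$.

A formula is \emph{valid} in a model if it is true at all worlds under all assignments, and valid on a frame if it is valid in all models on it. The set of formulas valid on all frames in a class $\Cl$ is $\Log(\Cl)$. A logic of this form is \emph{frame complete}. It is \emph{strongly} frame complete if, in addition, every consistent set of sentences is satisfiable on a frame validating it. ``Recursively axiomatizable'' means recursively enumerable (r.e.).

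We consider the following axioms. A frame validates an axiom just in case the adjacent condition holds at every $w$, for all $P,Q\subseteq W$. When $w$ is fixed, we write $f(P)$ for $f(P,w)$.
\begin{center}
\small
\begin{tabular}{lll}
ID & $p\would p$ & $f(P)\subseteq P$\\
MP & $(p\would q)\then(p\then q)$ & $w\in P\Rightarrow w\in f(P)$\\
CS & $(p\wedge q)\then(p\would q)$ & $w\in P\Rightarrow f(P)\subseteq\{w\}$\\
MOD & $(p\would\bot)\then(q\would\neg p)$ & $f(P)=\varnothing\Rightarrow P\cap f(Q)=\varnothing$\\
CSO & $((p\would q)\wedge(q\would p)\wedge(p\would r))\then(q\would r)$ & $f(P)\subseteq Q,\ f(Q)\subseteq P\Rightarrow f(P)=f(Q)$\\
CEM & $(p\would q)\vee(p\would\neg q)$ & $|f(P)|\leq1$\\
CA & $((p\would r)\wedge(q\would r))\then((p\vee q)\would r)$ & $f(P\cup Q)\subseteq f(P)\cup f(Q)$\\
CV & $((p\would r)\wedge\neg(p\would\neg q))\then((p\wedge q)\would r)$ & $f(P)\cap Q\neq\varnothing\Rightarrow f(P\cap Q)\subseteq f(P)$
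\end{tabular}
\end{center}
We use the same name for an axiom and its condition. The conditions ID, MP, CSO, and CEM are Stalnaker's Success, Weak Centering, Uniformity, and Uniqueness. A frame satisfying these four is \emph{Stalnakerian}.

\begin{remark}
\label{rem:LA}
\citet{KWWa} also include an accessibility relation $R$ with $f(P,w)\subseteq R(w)$, and a fifth constraint, LA: if $f(P,w)=\varnothing$, then $P\cap R(w)=\varnothing$. The relation plays no role in the truth definition, so we simply put $R(w)=\bigcup_Pf(P,w)$. For any choice of $R$, LA implies MOD, and for this choice they are equivalent. Thus the two always determine the same logic \citep[cf.][\S2]{KWWb}.
\end{remark}

\begin{proposition}
\label{prop:basic}
Let $\A$ be a Boolean algebra of subsets of $W$, and let $f\colon\A\to\mathcal{P}(W)$ satisfy ID.
\begin{enumerate}[label=(\alph*)]
\item Given MOD or CSO, if $\varnothing\neq f(P)\subseteq Q$, then $f(Q)\neq\varnothing$.
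\item CA holds iff $f(P)\cap Q\subseteq f(Q)$ whenever $Q\subseteq P$.
\item CSO holds iff $f(Q)=f(P)$ whenever $f(P)\subseteq Q\subseteq P$.
\item CSO and CEM together imply MOD and CA. Also, MOD, CV, and CEM together imply CA.
\item Suppose $\A=\mathcal{P}(W)$ and $f$ satisfies CA and one of MOD and CSO. Then there is no sequence $(P_i)_{i<\omega}$ with $f(P_0)\neq\varnothing$ and $f(P_i\cup P_{i+1})\cap P_i=\varnothing$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $f(Q)=\varnothing$, then MOD gives $Q\cap f(P)=\varnothing$, while CSO gives $f(P)=f(Q)$.

(b) For $Q\subseteq P$, CA gives $f(P)\subseteq f(Q)\cup f(P\setminus Q)$, and the last set misses $Q$. Conversely, $f(P\cup Q)$ is the union of its intersections with $P$ and with $Q$.

(c) One direction is immediate. For the other, under the hypotheses of CSO, both $f(P)$ and $f(Q)$ equal $f(P\cap Q)$.

(d) Suppose $f(P)$ meets $Q$. By CEM, it is a singleton contained in $Q$. If $Q\subseteq P$ or $f(Q)=\varnothing$, then CSO gives $f(Q)=f(P)$. This yields CA, by (b), and MOD. If instead MOD and CV hold and $Q\subseteq P$, then $\varnothing\neq f(Q)\subseteq f(P)$, so again $f(Q)=f(P)$.

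(e) Let $U=\bigcup_iP_i$. By (b), $f(U)\cap P_i\subseteq f(P_i\cup P_{i+1})\cap P_i=\varnothing$ for all $i$. So $f(U)=\varnothing$, contrary to (a).
\end{proof}

\subsection{Algebraic Semantics}

\begin{definition}
An \emph{algebraic frame} is a triple $\tup{B,\triangleright,D}$, where $B$ is a complete Boolean algebra, $\triangleright$ is any binary operation on $B$, and $D\neq\varnothing$. An interpretation assigns a function $D^n\to B$ to each $n$-place predicate. Identity takes the values $0$ and $1$ as usual, $\forall$ is the meet over $D$, and $\would$ is interpreted by $\triangleright$. A formula is \emph{valid} if it always has value $1$.
\end{definition}

Constant domain frames are a special case, with $B=\mathcal{P}(W)$. So are neighborhood frames. Incompleteness for algebraic frames is therefore a stronger property than frame incompleteness.\footnote{For algebraic strengthenings of incompleteness in propositional modal logic, see \citet{HL19}.}

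\subsection{Coded Models}

We will need to turn propositional models into first-order ones without creating new definable sets.

\begin{definition}
Fix letters $p_0,\dots,p_n$. A \emph{coding} $J$ on a nonempty set $D$ assigns a Boolean combination $J(P,\vec a)$ of these letters to each predicate $P$ and tuple $\vec a$ from $D$ of matching length. For a propositional model $\K=\tup{W,f,V}$, let $\K^J$ be the model on $\tup{W,f}$ with constant domain $D$ in which $\vec a\in I(P,w)$ iff $J(P,\vec a)$ is true at $w$ in $\K$.
\end{definition}

We also regard $J$ as a classical structure on $D$. For each $P$ and each of the finitely many truth functions of $p_0,\dots,p_n$, it has the relation consisting of those $\vec a$ for which $J(P,\vec a)$ expresses that function. The following is a decomposition in the style of \citet{FV59}.

\begin{proposition}
\label{prop:code}
Fix $n$. For every formula $\phi$ there are finitely many pairs $\tup{\gamma_i,\alpha_i}$, with $\gamma_i$ a classical formula and $\alpha_i$ a propositional formula, with the following property. For every coding $J$ and assignment $g$, exactly one $\gamma_i$ is true in $J$ under $g$. For this $i$ and every $\K$, the set $[\phi]^g$ in $\K^J$ equals the set $[\alpha_i]$ in $\K$.
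\end{proposition}

\begin{proof}
By induction on $\phi$. For $P(\vec x)$, use one pair for each truth function. For $x=y$, use $\tup{x=y,\top}$ and $\tup{x\neq y,\bot}$. The cases of $E(x)$ and $\bot$ are trivial. For negation, negate each $\alpha_i$. For $\phi\then\phi'$ and $\phi\would\phi'$, pair $\gamma_i\wedge\gamma'_j$ with $\alpha_i\then\alpha'_j$ and $\alpha_i\would\alpha'_j$, respectively. For $\forall x\phi$, take for each set $T$ of indices the pair
\[
\Big\langle\ \bigwedge_{i\in T}\exists x\gamma_i\wedge\bigwedge_{i\notin T}\neg\exists x\gamma_i,\ \ \bigwedge_{i\in T}\alpha_i\ \Big\rangle.\qedhere
\]
\end{proof}

\section{Quantified Conditional Logics}
\label{sec:logics}

\begin{definition}
A \emph{propositional logic} is a set $\Lambda$ of propositional formulas that contains the tautologies and is closed under substitution, modus ponens, and the following rules:
\begin{itemize}[leftmargin=4.5em]
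\item[RCEA.] From $\phi\equiv\psi$, infer $(\phi\would\chi)\equiv(\psi\would\chi)$.
\item[RCK.] From $\bigwedge_{i<n}\psi_i\then\chi$, infer $\bigwedge_{i<n}(\phi\would\psi_i)\then(\phi\would\chi)$, where $n\geq0$.
\end{itemize}
The least such logic containing $\Gamma$ is $\CK+\Gamma$. The logic \textsf{C2} is $\CK+\{\text{ID},\text{MP},\text{CSO},\text{CEM}\}$.
\end{definition}

\begin{definition}
\emph{Templates} are generated by $\tau::=\#\mid\psi\then\tau\mid\psi\would\tau$, and $\tau(\phi)$ is the result of putting $\phi$ for $\#$. In each setting, the axioms of $\Q\Lambda$ are the instances of members of $\Lambda$, the formulas $(\forall x\phi\wedge E(y))\then\phi[y/x]$, and, if identity is present,
\[
x=x,\qquad x=y\then(\phi[x/z]\then\phi[y/z]),\qquad x\neq y\then(\phi\would x\neq y).
\]
The rules are modus ponens, RCEA, RCK, and:
\begin{itemize}[leftmargin=4.5em]
\item[Gen.] From $\tau(E(y)\then\phi[y/x])$, infer $\tau(\forall x\phi)$, provided $y$ is not free in the conclusion.
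\end{itemize}
\end{definition}

With constant domains, Gen is interderivable with the ordinary generalization rule together with the Barcan axiom
\[
\forall x(\phi\would\psi)\then(\phi\would\forall x\psi)\qquad(x\text{ not free in }\phi).\tag{BF}
\]
So for $\Lambda=\mathsf{C2}$ we obtain the systems $\mathsf{QC2}$ and $\mathsf{QC2}_=$ of \citet{KWWa}. With variable domains and identity, we obtain a version of \textsf{QST}.\footnote{Our incompleteness proofs use only that derivations can be checked effectively and that the calculus is sound in constant domain models validating the instances of $\Lambda$. They therefore apply equally to the original axiomatization of \textsf{QST}. Theorem~\ref{thm:main} also holds, with the same proof, for the locally constant systems, which add $E(x)\then\nec E(x)$ and $\neg E(x)\then\nec\neg E(x)$. These axioms hold in our countermodels, and their truth does not depend on $I$.}

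The rules preserve validity in every model of the relevant setting, and all axioms other than the instances of $\Lambda$ are valid there. It follows that a frame validates $\Q\Lambda$ iff $\tup{W,f}$ validates $\Lambda$.

We next record a canonical model construction. The method is standard \citep[see][]{ST70,Ch75,G11}, but we need it for arbitrary $\Lambda$.

\begin{proposition}
\label{prop:canon}
Let $\Log$ be $\Q\Lambda$, possibly with further axiom schemata $\chi\then\alpha$, where $\chi$ is a sentence and $\alpha$ is propositional. Suppose that either identity is absent or $\Lambda$ contains ID and CSO. Then every $\Log$-consistent set $\Gamma$ with finitely many free variables is satisfied in a model $\M$ with countable domain such that:
\begin{enumerate}[label=(\roman*)]
\item $\Log$ is valid in $\M$;
\item any two distinct worlds are separated by a definable set;
\item for each of the eight axioms that belongs to $\Lambda$, the corresponding condition holds at every world for all definable $P$ and $Q$.
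\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Delta\vdash\phi$ if $\delta\then\phi\in\Log$ for some finite conjunction $\delta$ of members of $\Delta$. Call $\Delta$ \emph{$\omega$-complete} if $\Delta\vdash\tau(\forall x\phi)$ whenever $\Delta\vdash\tau(E(y)\then\phi[y/x])$ for all $y$. By Gen, every set with finitely many free variables is $\omega$-complete. Adding a formula $\psi$ preserves $\omega$-completeness, since $\psi\then\tau$ is a template.

Call a set \emph{saturated} if it is maximal consistent and $\omega$-complete. Every consistent $\omega$-complete set has a saturated extension. To obtain one, decide the formulas one at a time, and after adding $\neg\tau(\forall x\phi)$, add $\neg\tau(E(y)\then\phi[y/x])$ for some $y$ that preserves consistency.

For saturated $w$, let $w^\phi=\{\psi\mid\phi\would\psi\in w\}$. This set is deductively closed by RCK, and it is $\omega$-complete because $\phi\would\tau$ is a template. Hence
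\[
\phi\would\psi\in w\quad\text{iff}\quad\psi\in v\text{ for every saturated }v\supseteq w^\phi.\tag{$*$}
\]
Choose a saturated $w_0\supseteq\Gamma$. Without identity, let $W$ consist of all saturated sets. With identity, let $W$ consist of those reachable from $w_0$ by finitely many steps from a set $w$ to an extension of some $w^\phi$. By the identity axioms, these all contain the same equations.

Put $|\phi|=\{w\in W\mid\phi\in w\}$. If $|\phi|=|\psi|$, then $w^\phi=w^\psi$ for all $w\in W$. Without identity, this follows from RCEA, since $\phi\equiv\psi\in\Log$. With identity, ID and $(*)$ put $\phi\would\psi$ and $\psi\would\phi$ in $w$, and CSO applies. So we may define
\[
f(|\phi|,w)=\{v\in W\mid w^\phi\subseteq v\},
\]
letting $f$ be empty at all other sets. Let $D$ be the set of variables, modulo the equations in $w_0$, and let $g$ send each variable to its class. Put $g(y)\in d(w)$ iff $E(y)\in w$, and $g(\vec y)\in I(P,w)$ iff $P(\vec y)\in w$. An induction gives $[\phi]^g=|\phi|$, using $(*)$ for $\would$, and instantiation and $\omega$-completeness for $\forall$. Since $g$ is onto, the definable sets are exactly the sets $|\phi|$, and (i) and (ii) follow.

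It remains to check (iii). ID says that $\phi\in w^\phi$. If $\phi\in w$, then MP gives $w^\phi\subseteq w$ and CS gives $w\subseteq w^\phi$. The conditions MOD and CSO follow from $(*)$. Under CEM, $w^\phi$ has at most one maximal consistent extension. Under CV, if $f(|\phi|)$ meets $|\psi|$, then $w^\phi\subseteq w^{\phi\wedge\psi}$. For CA, suppose $v$ omits some $\chi\in w^\phi$ and some $\chi'\in w^\psi$. Then it omits $\chi\vee\chi'\in w^{\phi\vee\psi}$.
\end{proof}

The same construction without quantifiers shows that every propositional formula outside $\Lambda$ is false somewhere in a propositional model validating $\Lambda$. In particular, \textsf{C2} contains MOD and CA, by Proposition~\ref{prop:basic}(d).

\section{Incompleteness for Extensions of \textsf{C2}}
\label{sec:main}

\begin{definition}
A propositional logic is \emph{bounded} if, for some $n$, it contains
\[
\Bd_n:=\neg\Big(\bigwedge_{i\leq n}\pos p_i\ \wedge\ \bigwedge_{i<n}\big((p_i\vee p_{i+1})\would\neg p_i\big)\Big).
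\]
\end{definition}

On a Stalnakerian frame, $f(P,w)$ selects the first member of $P$ in a well-ordering of $R(w)$ \citep[see][\S3]{KWWb}. So $\Bd_n$ is valid on such a frame iff $|R(w)|\leq n$ for all $w$. We first construct a valid sentence that is unprovable whenever $\Lambda$ is unbounded. We then prove completeness for bounded $\Lambda$.

\begin{remark}
\label{rem:DS}
A natural candidate is the sentence $\neg\mathsf{DS}$ of \citet{KWWa}, where $\mathsf{DS}$ is
\[
\exists x\top\wedge\forall x\pos F(x)\wedge\forall x\exists y\big((F(x)\vee F(y))\would\neg F(x)\big).
\]
But with constant domains, \textsf{QC2} proves $\neg\mathsf{DS}$. Assume $\mathsf{DS}$ and let $\phi$ be $\exists zF(z)$. Then $\pos\phi$ by MOD, so $\neg(\phi\would\forall x\neg F(x))$ by ID. By BF and CEM, $\phi\would F(x)$ for some $x$. For every $y$, CSO now makes $\phi$ and $F(x)\vee F(y)$ interchangeable as antecedents. So the last conjunct of $\mathsf{DS}$ gives $\phi\would\neg F(x)$, contradicting $\pos\phi$. The ordering model used in the February 2026 version of their paper falsifies this instance of BF. The objection does not apply to \textsf{QST}, which lacks BF.
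\end{remark}

We use the finitely axiomatized theory $\mathsf{PA}^-$ of nonnegative parts of discretely ordered rings. Every model of $\mathsf{PA}^-$ has $\mathbb{N}$ as an initial segment and satisfies all true $\Sigma_1$ sentences \citep[Ch.~2]{K91}. We write arithmetic relationally in $\mathcal{L}$, with a binary predicate $\approx$ in place of identity. The axioms saying that $\approx$ is a congruence and that the operations are total and single-valued are counted as part of $\mathsf{PA}^-$.

\begin{definition}
Let $H_e(z)$ be a $\Sigma_1$ formula, computed from $e$, that defines in $\mathbb{N}$ the set of inputs on which program $e$ halts. Let $N$ and $F$ be further monadic predicates. Define:
\begin{align*}
\sigma_e&:=\exists x\top\wedge\mathsf{PA}^-\wedge\exists z\big(\neg H_e(z)\wedge\forall x(N(x)\equiv x\leq z)\big),\\
\delta&:=\forall x(N(x)\then\pos F(x))\\
&\qquad\wedge\forall x\forall y\big((N(x)\wedge N(y)\wedge y\approx x+1)\then((F(x)\vee F(y))\would\neg F(x))\big),\\
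\rho&:=\forall x\forall y\big(x\approx y\then\nec(F(x)\equiv F(y))\big)\\
&\qquad\wedge\bigwedge_P\forall\vec x\big((P(\vec x)\then\nec P(\vec x))\wedge(\neg P(\vec x)\then\nec\neg P(\vec x))\big),\\
\theta_e&:=\neg(\sigma_e\wedge\delta\wedge\rho).
\end{align*}
Here $P$ ranges over the finitely many arithmetical predicates, including $\approx$.
\end{definition}

The conjunct $\rho$ is needed only for algebraic frames. Call $e$ \emph{total} if it halts on every input.

\begin{claim}
\label{cl:total}
If $e$ is total, then $\theta_e$ is valid on every frame satisfying ID, CA, and one of MOD and CSO.
\end{claim}

\begin{proof}
Suppose $\sigma_e\wedge\delta$ holds at $w$. Modulo $\approx$, the set $d(w)$ is a model of $\mathsf{PA}^-$. There $H_e(i)$ holds for every standard $i$, so the witness $z$ is nonstandard. Hence $N$ contains representatives $a_0,a_1,\dots$ of all the standard numbers. By $\delta$, the sets $P_i=[F(a_i)]$ contradict Proposition~\ref{prop:basic}(e).
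\end{proof}

\begin{claim}
\label{cl:diverge}
Suppose $e$ does not halt on $n$, and let $D$ be infinite. There is a coding $J$ on $D$ such that, whenever $\K$ validates $\CK+\{\mathrm{ID}\}$ and falsifies $\Bd_n$ at $w$, the model $\K^J$ falsifies $\theta_e$ at $w$.
\end{claim}

\begin{proof}
Fix a surjection $h\colon D\to\mathbb{N}$. Interpret the arithmetical predicates by pulling back the standard ones along $h$, and let $N$ hold of $a$ iff $h(a)\leq n$. Code these facts by $\top$ and $\bot$, so that they are the same at every world. Put $J(F,a)=p_{h(a)}$ if $h(a)\leq n$, and let all remaining values of $J$ be $\bot$. Then $\sigma_e$ holds at every world, and so does $\rho$, since $f(\varnothing)=\varnothing$. Finally, $\delta$ holds at $w$ because $\Bd_n$ fails there.
\end{proof}

\begin{claim}
\label{cl:unprov}
If $e$ does not halt on $n$, $\mathrm{ID}\in\Lambda$, and $\Bd_n\notin\Lambda$, then $\theta_e\notin\Q\Lambda$.
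\end{claim}

\begin{proof}
Take a propositional model $\K$ that validates $\Lambda$ and falsifies $\Bd_n$ somewhere. Let $J$ be as in Claim~\ref{cl:diverge}. By Proposition~\ref{prop:code}, every definable set of $\K^J$ is the extension in $\K$ of a propositional formula. So, under any assignment, an instance of $\alpha\in\Lambda$ has the same extension as some propositional substitution instance of $\alpha$, namely $W$. Hence $\K^J$ validates $\Q\Lambda$, in each setting. But it falsifies $\theta_e$.
\end{proof}

So far, $\theta_e$ is valid when $e$ is total and unprovable when it is not. A diagonal argument produces one sentence with both properties.

\begin{proposition}
\label{prop:theta}
There is a total $e$ such that, in each setting and for every $\Lambda$ containing ID, if $\theta_e\in\Q\Lambda$, then $\Lambda$ is bounded.
\end{proposition}

\begin{proof}
A \emph{certificate} for a sentence consists of a setting, a finite set $\Gamma\ni\mathrm{ID}$ of propositional formulas, and a derivation of the sentence in $\Q(\CK+\Gamma)$. We include propositional derivations of the members of $\CK+\Gamma$ that are used, so that it is decidable whether a number codes a certificate for a given sentence. By Kleene's recursion theorem, there is a program $e$ that behaves as follows on input $n$:
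\begin{quote}
For each certificate for $\theta_e$ with code less than $n$, search for a derivation of $\Bd_n$ in the corresponding logic $\CK+\Gamma$. Halt when all these searches have succeeded.
\end{quote}
Suppose $e$ does not halt on $n$. Then for some $\Gamma\ni\mathrm{ID}$ we have $\theta_e\in\Q(\CK+\Gamma)$ and $\Bd_n\notin\CK+\Gamma$. This contradicts Claim~\ref{cl:unprov}. So $e$ is total.

Now suppose $\theta_e\in\Q\Lambda$. Since derivations are finite, $\theta_e$ has a certificate with $\Gamma\subseteq\Lambda$. Let $n$ exceed its code. Since $e$ halts on $n$, we have $\Bd_n\in\CK+\Gamma\subseteq\Lambda$.
\end{proof}

We write $\theta$ for the sentence $\theta_e$ given by this proposition.

\begin{proposition}
\label{prop:alg}
In the constant domain settings, if $\Lambda$ contains ID, MOD, CSO, and CA, then every algebraic frame that validates $\Q\Lambda$ validates $\theta$.
\end{proposition}

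\begin{proof}
Let $\nu_i(x)$ be the arithmetical formula saying that $x$ is the number $i$, and let $\pi_i$ be $\exists x(\nu_i(x)\wedge F(x))$. We first show that $\Q\Lambda$ contains
\[
\neg\theta\then\pos\pi_0\qquad\text{and}\qquad\neg\theta\then((\pi_i\vee\pi_{i+1})\would\neg\pi_i)\quad(i<\omega).\tag{$\dagger$}
\]
It suffices to check these in the models of Proposition~\ref{prop:canon}. Suppose $\neg\theta$ holds at $w$, and choose the $a_i$ as in Claim~\ref{cl:total}. Let $S$ be the union of the sets $f(P,w)$ for definable $P$. By $\rho$ and MOD, at every world of $S$ the arithmetical predicates have the same extensions as at $w$, and $F$ respects $\approx$. Hence $[\pi_i]\cap S=[F(a_i)]\cap S$. By ID and CSO, $f$ takes the same value at definable sets that agree on $S$. So $(\dagger)$ follows from $\delta$.

Now fix an interpretation on an algebraic frame validating $\Q\Lambda$, and let $c$ be the value of $\neg\theta$. Suppose first that $D$ is finite. Then all the meets involved are finite, so an ultrafilter containing $c$ would give a finite classical model of $\sigma_e$. There is none, so $c=0$.

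Suppose $D$ is infinite. Let $b_i$ be the value of $\pi_i$, and put $u=\bigvee_ib_i$. Since predicates can take arbitrary values, the members of $\Lambda$ have value $1$ for all values of their letters. By ID and CA, $\Lambda$ contains
\[
((p\vee q)\would\neg p)\then((p\vee q\vee r)\would\neg p).
\]
So $(\dagger)$ gives $c\leq u\triangleright\neg b_i$ for all $i$. Apply BF to a predicate whose values on $D$ are exactly the elements $\neg b_i$. This gives $c\leq u\triangleright\neg u$, whence $c\leq u\triangleright0$ by ID. By MOD, $c\leq b_0\triangleright\neg u$. As $b_0\leq u$, ID gives $c\leq b_0\triangleright0$. But $c\leq\neg(b_0\triangleright0)$ by $(\dagger)$. So $c=0$.
\end{proof}

We turn to bounded logics.

\begin{claim}
\label{cl:finite}
Let $\M$ be a model given by Proposition~\ref{prop:canon} for some $\Lambda\supseteq\mathsf{C2}$, and suppose all instances of $\Bd_n$ are valid in $\M$. Then $f$ can be changed at undefinable sets so that, for every $w$, we have $|R(w)|\leq n$ and $f(P,w)$ depends only on $P\cap R(w)$.
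\end{claim}

\begin{proof}
Fix $w$, and let $S$ be the union of the sets $f(P)$ for definable $P$. Take distinct $v_0,\dots,v_r\in S$, say with $f(Q_i)=\{v_i\}$. Since definable sets separate worlds, there are pairwise disjoint definable sets $P_i$ with $v_i\in P_i\subseteq Q_i$. By CSO, $f(P_i)=\{v_i\}$.

Let $U$ be a nonempty union of some of the $P_i$. By Proposition~\ref{prop:basic}(a) and CEM, $f(U)$ is a singleton contained in some $P_i\subseteq U$. By CSO, it is $\{v_i\}$. Renumbering from the top down, we may therefore assume that
\[
f(P_0\cup\dots\cup P_i)=\{v_i\}\qquad(i\leq r).
\]
By CSO again, $f(P_i\cup P_{i+1})=\{v_{i+1}\}$, which misses $P_i$. If $r=n$, this falsifies an instance of $\Bd_n$. So $|S|\leq n$.

Now let $v_0,\dots,v_r$ list all of $S$, numbered as above, and let $P$ be definable. We have $f(P)\subseteq P\cap S$, so $f(P)=\varnothing$ if $P$ misses $S$. Otherwise, let $i$ be greatest with $v_i\in P$. Then $f(P)\subseteq P_0\cup\dots\cup P_i$ and $f(P_0\cup\dots\cup P_i)\subseteq P$, so $f(P)=\{v_i\}$ by CSO. Use this same rule to define $f$ at all subsets of $W$.
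\end{proof}

After this change, the truth at $w$ of a formula with conditionals nested to depth $m$ depends on the interpretation only at the finitely many worlds within $m$ steps of $w$ along $R$. We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
Let $\Lambda$ be any propositional logic extending \textsf{C2}. In each of the four settings, the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Lambda$ is bounded;
\item $\Q\Lambda$ is strongly frame complete;
\item $\Q\Lambda$ is frame complete;
\item $\theta\in\Q\Lambda$.
\end{enumerate}
In the constant domain settings, they are also equivalent to:
\begin{enumerate}[label=(\arabic*),start=5]
\item $\Q\Lambda$ is the logic of a class of algebraic frames.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Proposition~\ref{prop:canon}, any consistent formula or set of sentences is satisfied in a model $\M$, which we modify as in Claim~\ref{cl:finite}. We show that its frame validates $\Lambda$. Suppose $\alpha\in\Lambda$ is false at $w$ under some valuation. Only finitely many worlds are relevant to this fact. Since definable sets separate worlds, some valuation by definable sets agrees with the given one on these worlds. Thus an instance of $\alpha$ is false in $\M$, which is impossible. This proves (2).

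Clearly (2) implies (3). Every frame validating $\Q\Lambda$ validates $\theta$ by Claim~\ref{cl:total}, so (3) implies (4). By Proposition~\ref{prop:theta}, (4) implies (1). With constant domains, (3) implies (5) trivially, and (5) implies (4) by Proposition~\ref{prop:alg}.
\end{proof}

Claim~\ref{cl:total} and Proposition~\ref{prop:theta} use much less than \textsf{C2}, so they also give:

\begin{corollary}
If $\Lambda$ is unbounded and contains ID, CA, and one of MOD and CSO, then $\Q\Lambda$ is frame incomplete in each setting.
\end{corollary}

This covers the logics \textsf{V}, \textsf{VW}, and \textsf{VC} of \citet{L73} and all their unbounded extensions, with the same witness $\theta$ in every case.

\section{Refinements}
\label{sec:ref}

We now consider two other ways of changing the logic: removing axioms, and adding axioms that are not propositional. We use the standard fact that the set of total programs is not r.e.

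\subsection{Logics with Fewer Constraints}

Let $X$ be a set of the eight axioms of Section~\ref{sec:sem}. We assume that $X$ contains ID if it contains CA or CV. Let $\Cl_X$ be the class of frames, in the given setting, that validate $X$. Call $X$ \emph{critical} if it contains ID and includes one of the pairs
\[
\{\text{CSO},\text{CEM}\},\quad\{\text{CSO},\text{CA}\},\quad\{\text{CSO},\text{CV}\},\quad\{\text{MOD},\text{CA}\},\quad\{\text{MOD},\text{CV}\}.
\]

\begin{theorem}
\label{thm:below}
In each setting, $\Log(\Cl_X)$ is recursively axiomatizable iff $X$ is not critical. If $X$ is critical, then $\Q(\CK+X)$ is frame incomplete. If $X$ is not critical and identity is absent, then $\Q(\CK+X)$ is strongly frame complete and equals $\Log(\Cl_X)$.
\end{theorem}

The positive half rests on an extension property.\footnote{\citet{SP09} use extensions of this kind to prove strong completeness for the propositional logics $\CK+\{\text{ID}\}$ and $\CK+\{\text{ID},\text{CA}\}$. Case~3 below follows their idea.}

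\begin{proposition}
\label{prop:extend}
Suppose $X$ is not critical. Let $w\in W$, let $\A$ be a Boolean algebra of subsets of $W$, and let $f\colon\A\to\mathcal{P}(W)$ satisfy the conditions in $X$ at $w$. Then $f$ has an extension $f^*$ to $\mathcal{P}(W)$ satisfying the same conditions.
\end{proposition}

\begin{proof}
Let $P,Q$ range over $\A$ and $Y,Z$ over $\mathcal{P}(W)$. Put $S=\bigcup_Pf(P)$. The following cases are exhaustive. In Cases 2--5, $f^*$ plainly satisfies ID.

\medskip\noindent\textbf{Case 1:} $\text{ID}\notin X$. Put $f^*(Z)=f(W)$ for $Z\notin\A$. Consider an instance of MP, CS, MOD, CSO, or CEM for $f^*$, and replace each set outside $\A$ by $W$. The hypotheses remain true, and the conclusion of the new instance implies that of the old.

\medskip\noindent\textbf{Case 2:} $\text{ID},\text{CSO}\in X$, so that $X\subseteq\{\text{ID},\text{MP},\text{CS},\text{MOD},\text{CSO}\}$. Put
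\[
f^*(Z)=\begin{cases}f(P)&\text{if }f(P)\subseteq Z\cap S\subseteq P,\\ Z\cap S&\text{if there is no such }P.\end{cases}
\]
This is well defined by CSO, and it extends $f$. Suppose $f^*(Z)\subseteq Y\subseteq Z$. Under the first clause, the same $P$ works for $Y$. Under the second, $Y\cap S=Z\cap S$. Either way $f^*(Y)=f^*(Z)$, so CSO holds by Proposition~\ref{prop:basic}(c).

Suppose $w\in Z$. Given MP, we have $w\in S$, so $w\in f^*(Z)$ under either clause. Given CS, the first clause applies with $P=W$, so $f^*(Z)\subseteq\{w\}$. Finally, given MOD, $f^*(Z)=\varnothing$ implies $Z\cap S=\varnothing$ under either clause, and all values of $f^*$ lie in $S$.

\medskip\noindent\textbf{Case 3:} $\text{CA}\in X$, so that $X\subseteq\{\text{ID},\text{MP},\text{CS},\text{CEM},\text{CA},\text{CV}\}$. Put
\[
f^*(Z)=Z\cap\bigcup\{f(P)\mid Z\subseteq P\}.
\]
By Proposition~\ref{prop:basic}(b), this extends $f$ and satisfies CA. It inherits MP and CS directly. For CEM, suppose $u\in f(P)$ and $v\in f(Q)$, where $u,v\in Z\subseteq P\cap Q$. Then $u,v\in f(P\cap Q)$, so $u=v$.

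For CV, it suffices to treat $Y\subseteq Z$ with some $u\in f^*(Z)\cap Y$. Say $u\in f(P)$ with $Z\subseteq P$. Let $v\in f^*(Y)$, say $v\in f(Q)$ with $Y\subseteq Q$. Then $v\in f(P\cap Q)$. Since $u\in f(P)\cap Q$, CV gives $v\in f(P)$. So $v\in f^*(Z)$.

\medskip\noindent\textbf{Case 4:} $\text{CV}\in X\subseteq\{\text{ID},\text{MP},\text{CS},\text{CEM},\text{CV}\}$. For $Z\notin\A$, put
\[
f^*(Z)=\begin{cases}Z\cap\bigcap\{f(P)\mid Z\subseteq P\}&\text{if }\text{MP}\in X\text{ and }w\in Z,\\ \varnothing&\text{otherwise.}\end{cases}
\]
MP is preserved. So are CS and CEM, since the new values lie in $f(W)$. For CV, let $Y\subseteq Z$ meet $f^*(Z)$. Whether or not $Z\in\A$, the set $f^*(Z)$ is the intersection of $Z$ with certain sets $f(P)$, where $Z\subseteq P$. Each of these sets meets $Y$. So each includes $f^*(Y)$, by CV if $Y\in\A$ and by definition otherwise.

\medskip\noindent\textbf{Case 5:} $\text{ID}\in X\subseteq\{\text{ID},\text{MP},\text{CS},\text{MOD},\text{CEM}\}$. Let $Z\notin\A$. If $w\in Z$ and $X$ contains MP or CS, put $f^*(Z)=\{w\}\cap S$. Otherwise, let $f^*(Z)$ be a singleton contained in $Z\cap S$, or $\varnothing$ if there is none. MP, CS, and CEM are preserved. For MOD, we need $f^*(Z)=\varnothing$ to imply $Z\cap S=\varnothing$. This is in doubt only under the first clause, when $w\notin S$. Then $\text{MP}\notin X$, so $\text{CS}\in X$ and $f(W)=\varnothing$. By MOD, $S=\varnothing$.
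\end{proof}

For the negative half, we need frames in which CV holds without CA. The top cycle rule of social choice theory supplies them \citep[cf.][]{Bo76}. A \emph{tournament} is a directed graph in which, of any two distinct vertices, exactly one beats the other.

\begin{claim}
\label{cl:tour}
Let $W$ be a finite tournament in which $w$ beats every other vertex. Let $f(P,w)$ be the set of members of $P$ from which every member of $P$ can be reached by a path within $P$. For $v\neq w$, let $f(P,v)=P\cap\{v\}$. Then $f$ satisfies ID, MP, CS, MOD, CSO, and CV. If the tournament is transitive, $f$ satisfies all eight conditions.
\end{claim}

\begin{proof}
All eight conditions are immediate at $v\neq w$, and ID, MP, and CS are immediate at $w$. Every nonempty finite tournament has a path through all its vertices. So $f(P)\neq\varnothing$ for $P\neq\varnothing$, which gives MOD. If $Q\subseteq P$ and $u\in f(P)\cap Q$, then every member of $f(Q)$ reaches $u$, and hence all of $P$. This gives CV.

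For CSO, suppose $\varnothing\neq f(P)\subseteq Q\subseteq P$. By CV, $f(Q)\subseteq f(P)$. Choose $u\in f(Q)$. Any $v\in f(P)$ has a path to $u$ within $P$. Every vertex on this path reaches $u$, and so lies in $f(P)\subseteq Q$. Hence $v\in f(Q)$. In the transitive case CEM holds, and CA follows by Proposition~\ref{prop:basic}(d).
\end{proof}

\begin{proposition}
\label{prop:critical}
If $X$ is critical, then $\Log(\Cl_X)$ is not r.e.
\end{proposition}

\begin{proof}
Let $T_n$ be a tournament on $w,v_0,\dots,v_n,u_0,\dots,u_n$ with the following edges. The vertex $w$ beats all others; $v_j$ beats $v_i$ when $i<j$; $v_i$ beats $u_i$; and $u_i$ beats $v_j$ when $j\neq i$. The edges among the $u_i$ are arbitrary.

Suppose first that $X$ contains CA or CEM. By Proposition~\ref{prop:basic}(d), every frame in $\Cl_X$ satisfies the hypotheses of Claim~\ref{cl:total}. The subtournament on $w,v_0,\dots,v_n$ is transitive, and its frame falsifies $\Bd_n$ at $w$ when $V(p_i)=\{v_i\}$. By Claims~\ref{cl:total} and~\ref{cl:diverge}, $\theta_e\in\Log(\Cl_X)$ iff $e$ is total.

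Otherwise, $X\subseteq\{\text{ID},\text{MP},\text{CS},\text{MOD},\text{CSO},\text{CV}\}$, and $X$ contains ID, CV, and one of MOD and CSO. Let $G$ be a new monadic predicate. Let $\delta'$ say that the following hold for all $x,y$ in $N$:
\begin{align*}
&\pos(G(x)\wedge F(x)), && (G(x)\wedge F(x))\would G(y),\\
&\neg(G(x)\would\neg F(x)), && y\approx x+1\then(G(y)\would\neg F(x)).
\end{align*}
We show that $\neg(\sigma_e\wedge\delta')\in\Log(\Cl_X)$ iff $e$ is total.

Suppose $e$ is total and $\sigma_e\wedge\delta'$ holds at some world. With the $a_i$ as in Claim~\ref{cl:total}, put $F_i=[F(a_i)]$, $G_i=[G(a_i)]$, $Y_i=f(G_i\cap F_i)$, and $Z=\bigcup_iY_i$. The first two clauses say that each $Y_i$ is nonempty and that $Z\subseteq G_j$ for all $j$. By the third clause and CV, $Y_j\subseteq f(G_j)$. So $f(G_j)$ meets $Z$, and CV gives $f(Z)\subseteq f(G_j)$ for all $j$. By the last clause, $f(Z)$ misses every $F_i$. Since $f(Z)\subseteq Z\subseteq\bigcup_iF_i$, we get $f(Z)=\varnothing$. This contradicts Proposition~\ref{prop:basic}(a).

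Suppose $e$ does not halt on $n$. Take the frame of $T_n$ with constant domain $\mathbb{N}$, which lies in $\Cl_X$ by Claim~\ref{cl:tour}. Interpret arithmetic standardly and let $N$ be $\{0,\dots,n\}$. For $i\leq n$, let $[F(i)]=\{v_i\}$ and $[G(i)]=\{v_0,\dots,v_n,u_i\}$. Within $[G(i)]$, the vertex $v_i$ reaches everything through $u_i$. On the other hand, if $j<i$, then $v_j$ reaches only $v_0,\dots,v_j$. So $f([G(i)],w)$ contains $v_i$ and no earlier $v_j$. Hence $\sigma_e\wedge\delta'$ holds at $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
The logic $\Q(\CK+X)$ is r.e., and if it is frame complete, it equals $\Log(\Cl_X)$. So the critical case follows from Proposition~\ref{prop:critical}.

Suppose $X$ is not critical. Without identity, take the model of Proposition~\ref{prop:canon}, and apply Proposition~\ref{prop:extend} at each world to the algebra of definable sets. Truth values are unchanged and the new frame is in $\Cl_X$. This proves strong completeness.

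With identity, Proposition~\ref{prop:extend} still shows that satisfiability on $\Cl_X$ is equivalent to satisfiability in a structure where $f$ is defined, and satisfies $X$, only on some Boolean algebra containing the definable sets. These structures are, up to isomorphism, the models of a recursive first-order theory with sorts for worlds, individuals, and propositions. Its axioms are extensionality, Boolean closure, the conditions in $X$, and one comprehension axiom for the translation of each formula. By the completeness theorem for first-order logic, $\Log(\Cl_X)$ is r.e.
\end{proof}

In view of Remark~\ref{rem:LA}, we have in particular:

\begin{corollary}
\label{cor:five}
Consider the class of frames defined by a subset of Success, Weak Centering, LA, Uniformity, and Uniqueness. In each setting, its logic is recursively axiomatizable iff the subset omits at least one of Success, Uniformity, and Uniqueness.
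\end{corollary}

\subsection{Logics with First-Order Axioms}

Here we work with constant domains and identity. The frame complete extensions of $\mathsf{QC2}_=$ are the logics $\Log(\Cl)$, where $\Cl$ is a class of constant domain Stalnakerian frames. Fix such a class.

For finite $k\geq1$, let $\Lambda_k$ be the set of propositional formulas valid on the members of $\Cl$ with exactly $k$ individuals. Define $\Lambda_{\geq k}$ and $\Lambda_\infty$ in the same way from the members with at least $k$ individuals and with infinitely many individuals. Let $\varepsilon_k$ and $\varepsilon_{\geq k}$ be the sentences saying that there are exactly $k$ and at least $k$ individuals.

\begin{theorem}
\label{thm:fo}
$\Log(\Cl)$ is recursively axiomatizable iff the following all hold:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda_k$ and $\Lambda_{\geq k}$ are r.e., uniformly in $k$;
\item $\Lambda_\infty=\bigcup_k\Lambda_{\geq k}$;
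\item $\Lambda_\infty$ is bounded.
\end{enumerate}
In that case, $\Log(\Cl)$ is axiomatized over $\mathsf{QC2}_=$ by the schemata $\varepsilon_k\then\alpha$ for $\alpha\in\Lambda_k$ and $\varepsilon_{\geq k}\then\alpha$ for $\alpha\in\Lambda_{\geq k}$.
\end{theorem}

\begin{proof}
Suppose $\Log(\Cl)$ is r.e. Let $\alpha^*$ be the instance of $\alpha$ with $\exists xP_i(x)$ in place of $p_i$. Then $\alpha\in\Lambda_k$ iff $\varepsilon_k\then\alpha^*\in\Log(\Cl)$, and likewise for $\Lambda_{\geq k}$. This gives (a).

If (b) fails, then some $\alpha$ is refuted on members of $\Cl$ with arbitrarily large finite domains, but on none with an infinite domain. Let $\gamma$ be a classical relational sentence not containing $N$ or the $P_i$, and let $\gamma^N$ be its relativization to $N$. Then $\gamma$ has a finite model iff $\neg\alpha^*\wedge\exists xN(x)\wedge\gamma^N$ is satisfiable on $\Cl$. So the sentences without finite models are r.e., contrary to Trakhtenbrot's theorem.

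If (c) fails, then each $\Bd_n$ is refuted on a member of $\Cl$ with an infinite domain. By Claims~\ref{cl:total} and~\ref{cl:diverge}, $\theta_e\in\Log(\Cl)$ iff $e$ is total, which is again impossible.

Conversely, assume (a)--(c), and let $\Log$ be the system described in the theorem. It is r.e.\ and contained in $\Log(\Cl)$. Let $\phi$ be $\Log$-consistent. By Proposition~\ref{prop:canon}, $\phi$ is true at some $w$ and $g$ in a model $\M=\tup{W,f,D,d,I}$ of $\Log$ with $D$ countable. We show that $\phi$ is satisfiable on $\Cl$.

\medskip\noindent\textbf{Case 1:} $|D|=k$ is finite. Then all instances of $\Lambda_k$ are valid in $\M$. For each predicate $P$ in $\phi$ and each tuple $\vec a$, let $J(P,\vec a)$ be a separate letter, with value $[P(\vec a)]$. Code the other predicates by $\bot$, and give the other letters the value $\varnothing$. We obtain a propositional model $\K$ validating $\Lambda_k$ such that $\K^J$ satisfies $\phi$ at $w$ and $g$.

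Let $\alpha_i$ be the formula that Proposition~\ref{prop:code} assigns to $\phi$, $J$, and $g$. It is true at $w$, so $\neg\alpha_i\notin\Lambda_k$. Hence $\alpha_i$ is satisfied in a propositional model $\K'$ on a member of $\Cl$ with $k$ individuals. Identifying these with the members of $D$, we see that $(\K')^J$ satisfies $\phi$.

\medskip\noindent\textbf{Case 2:} $D$ is infinite. By (b), all instances of $\Lambda_\infty$ are valid in $\M$. By (c), we may modify $\M$ as in Claim~\ref{cl:finite}. Then the truth of $\phi$ at $w$ depends on $I$ only at a finite set $U$ of worlds. For each $v\in U$, take a letter $p_v$ whose value is a definable set meeting $U$ exactly in $v$. Give the other letters the value $\varnothing$. The resulting propositional model $\K$ validates $\Lambda_\infty$. Put
\[
J(P,\vec a)=\bigvee\{p_v\mid v\in U\text{ and }\vec a\in I(P,v)\}.
\]
Then $\K^J$ agrees with $\M$ on $U$, so it satisfies $\phi$ at $w$ and $g$.

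Let $\tup{\gamma_i,\alpha_i}$ be the corresponding pair from Proposition~\ref{prop:code}. As before, $\alpha_i$ is satisfied in a propositional model $\K'$ on a member of $\Cl$ with an infinite domain $D'$. By the L\"owenheim--Skolem theorem, $J$ has an elementary extension $J'$ of cardinality $|D'|$. This is again a coding, and $\gamma_i$ is true in it under $g$. Identifying its domain with $D'$, we see that $(\K')^{J'}$ satisfies $\phi$.
\end{proof}

\begin{corollary}
A class of Stalnakerian frames with infinite constant domains has a recursively axiomatizable logic iff its propositional logic is r.e.\ and there is a finite bound on $|R(w)|$ throughout the class.
\end{corollary}

\section{Concluding Remarks}
\label{sec:conc}

The incompleteness found by \citet{KWWa} is shared by the quantified version of every propositional strengthening of \textsf{C2}, except those that fix a finite limit on the number of accessible worlds. With infinite constant domains, recursively many first-order axioms cannot avoid that limit either. Weakening the logic does restore axiomatizability. In particular, it is enough to drop Uniqueness from Stalnaker's list. But Theorem~\ref{thm:below} shows that this remedy is fragile, since adding either CA or CV brings nonaxiomatizability back.

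Two of our results are confined to constant domains. The algebraic clause of Theorem~\ref{thm:main} uses BF, and we make no corresponding claim for \textsf{QST}. Nor have we characterized the axiomatizable classes of variable domain frames. There the relative sizes of the local domains can affect the logic, so an analogue of Theorem~\ref{thm:fo} would need further conditions.

\end{document}
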